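\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\real}{\mathbb{R}}
\newcommand{\intg}{\mathbb{Z}}
\newcommand{\rat}{\mathbb{Q}}
\newcommand{\mbl}{\mathbb{L}}
\newcommand{\syml}{\mathbb{L}^{\bullet}}
\newcommand{\MSPL}{\operatorname{MSPL}}
\newcommand{\MWITT}{\operatorname{MWITT}}
\newcommand{\Witt}{\operatorname{Witt}}
\newcommand{\KO}{\operatorname{KO}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\at}{\,|\,}

\begin{document}

\title[A Short Proof of the Bundle Transfer Formula]
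{A Short Proof of the Bundle Transfer Formula for L-Homology
 Orientations of Witt Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{55N33, 55R12, 57Q20, 57Q50, 57R20, 57N80}

\keywords{Witt Spaces, Transfer Homomorphisms, Block Bundles,
 Algebraic L-Theory, Characteristic Classes}

\begin{abstract}
Banagl showed that the transfer of an oriented PL block bundle with closed
manifold fiber over a closed Witt space preserves the symmetric L-homology
orientation, and derived a transfer formula for the
Cheeger-Goresky-MacPherson L-class. We give a short proof of both results.
A linear shear reduces them to the Pontrjagin-Thom construction for
manifolds and the multiplicativity of the orientation under cartesian
products. Mock bundles, transversality in singular spaces and a geometric
model of the transfer are not needed.
\end{abstract}

\maketitle

\tableofcontents

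%=================================================================
\section{Introduction}

Let $p:X\to B$ be an oriented smooth bundle of closed oriented manifolds
with $d$-dimensional fiber. Its transfer $p^!:H_n(B)\to H_{n+d}(X)$ is
obtained by embedding $X$ in $B\times\real^s$ over $B$, collapsing onto a
tubular neighborhood and applying the Thom isomorphism of the normal bundle
$\nu$; see Becker and Gottlieb \cite{bg}. Since $TX\oplus\nu$ is stably
isomorphic to $p^*TB$, the Poincar\'e duals of the Hirzebruch $L$-classes
satisfy
\[ p^!L_*(B)=L^*(\nu)\cap L_*(X). \]

A singular base has no tangent bundle, but it may still have a homological
$L$-class. Goresky and MacPherson \cite{gm1} defined one when all strata
have even codimension, and Siegel \cite{siegel} extended the definition to
Witt spaces. For a closed $n$-dimensional Witt space $B$, Banagl, Laures and
McClure \cite{blm} lifted $L_*(B)$ to a fundamental class
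$[B]_\mbl\in\syml(\rat)_n(B)$, where $\syml(\rat)$ is Ranicki's symmetric
$L$-spectrum of the rationals. The transfer, for its part, is available for
block bundles in the sense of Casson \cite{casson}, which need not have a
locally trivial projection. The purpose of this paper is to give a short
proof of the following result of Banagl \cite{bundle}
(Theorems \ref{thm.main} and \ref{thm.lclass} below).

\begin{thm*}
Suppose that $\xi$ is an oriented PL block bundle whose fiber is a closed
oriented PL manifold of dimension $d$ and whose base $B$ is a closed Witt
space of dimension $n$. Write $X$ for its total space and $\nu_\xi$ for its
stable vertical normal microbundle. Then $X$ is a closed Witt space, and
\begin{align*}
\xi^![B]_\mbl&=[X]_\mbl &&\text{in }\syml(\rat)_{n+d}(X),\\
\xi^!L_*(B)&=L^*(\nu_\xi)\cap L_*(X) &&\text{in }H_*(X;\rat).
\end{align*}
\end{thm*}

The proof in \cite{bundle} identifies $\xi^!$ on Witt bordism with a
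geometric pullback. For this it describes PL cobordism, Thom classes and cap
products by the mock bundles of Buoncristiano, Rourke and Sanderson
\cite{brs}, and it follows a subdivided mock bundle through a block
preserving ambient isotopy. Mock bundles also underlie Banagl's earlier
Gysin theorem \cite{gysin}, and the $\KO[\frac12]$-versions in \cite{ko} are
deduced from these two papers. Albin, Banagl and Piazza \cite{abp1},
\cite{abp2} treat analytic $K$-homology, with $2$ inverted, for smoothly
stratified spaces. For fiber bundles over manifolds, the first formula was
stated by L\"uck and Ranicki \cite{lr}.

Our method avoids computing a cap product geometrically on any singular
space. Suspension and collapse preserve fundamental classes for formal
reasons, so the issue is whether the Thom homomorphism of a PL
$\real^m$-bundle $\alpha$ over a Witt space $X$ does. Embed $X$ in $\real^k$
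and extend $\alpha$ to a bundle $\beta$ over an open neighborhood $U$. For
$\beta$ the assertion is classical, because $U$ is a manifold. The product
formula then yields it for the bundle $X\times\beta$ over $X\times U$. But
the shear
\[ (v,x)\longmapsto(x,x+v) \]
identifies $X\times\beta$ near the diagonal with the product of $\alpha$ and
an open cube. This gives the $k$-fold suspension of the assertion for
$\alpha$, and hence the assertion itself. The argument is carried out in
Section \ref{sec.shear}; the sections before it set up definitions and their
formal properties.

The shear is an old device. It trivializes the tangent microbundle of
Euclidean space in Milnor's work \cite{milnor}, and it underlies the
Spanier-Whitehead duality between a compact neighborhood retract
$X\subset\real^k$ and the pair $(\real^k,\real^k-X)$; see Dold and Puppe
\cite{dp}, and compare Atiyah \cite{atiyah}. What we add is the observation
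that it reduces the transfer theorem to the product formula
$[W\times W']_\mbl=[W]_\mbl\times[W']_\mbl$ of \cite{blm}. From
\cite{bundle} we take only the definition of the objects that occur in the
theorem. The description of $\xi^!$ as a pullback on arbitrary bordism
classes, an intermediate result of that paper, is neither used nor reproved.

%=================================================================
\section{Vertical Normal Bundles}
\label{sec.normal}

Polyhedra are finite-dimensional and locally compact, but need not be
compact. A \emph{bundle} $\alpha$ of rank $m$ over a polyhedron $Y$ is an
oriented PL $(\real^m,0)$-bundle. We write $\pi:E\alpha\to Y$ for its
projection and regard $Y\subset E\alpha$ as the zero section. If $Y$ is an
oriented pseudomanifold, then $E\alpha$ is oriented by taking the base first
and the fiber second. For a polyhedron $Z$, the bundle $Z\times\alpha$ over
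$Z\times Y$ has total space $Z\times E\alpha$. We use three classical facts,
due to Milnor \cite{milnorpl} and Kuiper and Lashof \cite{kl}:
\begin{enumerate}
\item[(B1)] A PL microbundle contains a PL $(\real^m,0)$-bundle as an open
 neighborhood of its zero section, unique up to isomorphism.
\item[(B2)] Homotopic PL maps on a compact polyhedron induce isomorphic
 bundles.
\item[(B3)] Every bundle over a compact polyhedron has a Whitney sum
 inverse.
\end{enumerate}

Let $\xi$ be an oriented PL block bundle over a compact polyhedron $B$, with
total space $X$ and closed oriented $d$-dimensional PL manifold fiber $F$.
We recall what is meant by $\nu_\xi$; see \cite[p.~83]{brs}, \cite{hllrw}
and \cite[Section 2]{bundle}. For large $s$, choose a PL embedding
$X\subset B\times\real^s$ that places the block over each cell $\sigma$ as a
proper locally flat submanifold in $\sigma\times\real^s$. A normal disc
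block bundle given on the boundary of such a submanifold extends over the
submanifold \cite[Theorem 4.3]{rs}. Induction over the cells therefore makes
a regular neighborhood of $X$ into a disc block bundle of rank $s-d$. As $s$
is large, this block bundle underlies a PL microbundle, which has the same
germ of total space along $X$ \cite[\S 5]{rs}. This microbundle is the
\emph{stable vertical normal microbundle}. By (B1), we may take it to be a
bundle $\nu_\xi$ that comes with an open PL embedding
\begin{equation}\label{equ.tube}
 e:E\nu_\xi\hookrightarrow B\times\real^s
\end{equation}
extending the inclusion of $X$. Its orientation is defined by requiring $e$
to preserve orientations over each oriented cell of $B$.

Only the open embedding (\ref{equ.tube}) will enter the proof. The results
hold for every choice of it, so we need no uniqueness statement for
$\nu_\xi$.

%=================================================================
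\section{The Thom Homomorphism and Block Bundle Transfer}
\label{sec.thom}

Let $h$ be a homotopy commutative ring spectrum and $\phi:\MSPL\to h$ a ring
morphism, where $\MSPL$ is the Thom spectrum of oriented PL bundles. For a
compact subpolyhedron $K\subset Y$, put
\[ h_n(Y\at K)=h_n(Y,Y-K). \]
Thus $h_n(Y\at Y)=h_n(Y)$ for compact $Y$. If $j:Y'\to Y$ is an open PL
embedding and $j(K')\subset K$, then shrinking the support and excision
define a \emph{restriction}
\[ j^\sharp:h_n(Y\at K)\longrightarrow h_n(Y\at jK')\cong h_n(Y'\at K'). \]
Restrictions are functorial and commute with the cross products
\[ h_p(Y\at K)\otimes h_q(Y'\at K')\longrightarrow
   h_{p+q}(Y\times Y'\at K\times K'). \]
If $D\subset\real^q$ is a closed cube about the origin, or the origin
itself, let $\iota_q\in h_q(\real^q\at D)$ be the $q$-fold suspension of the
unit. The cross product with $\iota_q$, on either side, is a suspension
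isomorphism.

\subsection{The Thom Homomorphism}

The classifying map of a rank $m$ bundle $\alpha$ over $Y$ induces a map
$\Th(\alpha)\to\MSPL_m$ on Thom spaces. Composing with $\phi$ gives the Thom
class $u(\alpha)\in h^m(E\alpha,E\alpha-Y)$. For compact $K\subset Y$, the
set $E\alpha-K$ is the union of the open sets $E\alpha-Y$ and
$\pi^{-1}(Y-K)$. The cap product with $u(\alpha)$ thus defines the
\emph{Thom homomorphism}
\[ \Phi_\alpha:h_{n+m}(E\alpha\at K)\longrightarrow
   h_n(E\alpha,\pi^{-1}(Y-K))\stackrel{\pi_*}{\longrightarrow}h_n(Y\at K). \]
In accordance with our orientation rule, Thom classes act from the right.
They are natural under bundle maps, multiplicative under Whitney sums, and
suspensions of the unit for the trivial bundles $\epsilon^l$. Together with
the standard rules for products \cite[Chapter 13]{switzer}, this gives:
\begin{enumerate}
\item[(T1)] If an oriented bundle map $J:E\alpha'\to E\alpha$ covers an open
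 PL embedding $j$, then $\Phi_{\alpha'}J^\sharp=j^\sharp\Phi_\alpha$.
\item[(T2)] $\Phi_{Z\times\alpha}(z\times a)=z\times\Phi_\alpha(a)$.
\item[(T3)] $\Phi_{\alpha\oplus\gamma}=\Phi_\alpha\Phi_{\pi^*\gamma}$, where
 $\pi^*\gamma$ is the pullback of $\gamma$ to $E\alpha$, so that
 $E(\pi^*\gamma)=E(\alpha\oplus\gamma)$. Moreover,
 $\Phi_{\epsilon^l}(a\times\iota_l)=a$.
\end{enumerate}

\subsection{The Transfer}

Given (\ref{equ.tube}), choose a cube $D$ with $X\subset B\times D$. The
\emph{block bundle transfer} $\xi^!$ is the composition
\[ h_n(B)\xrightarrow{\times\iota_s}h_{n+s}(B\times\real^s\at B\times D)
   \xrightarrow{e^\sharp}h_{n+s}(E\nu_\xi\at X)
   \xrightarrow{\Phi_{\nu_\xi}}h_{n+d}(X), \]
that is,
\begin{equation}\label{equ.transfer}
 \xi^!(a)=\Phi_{\nu_\xi}e^\sharp(a\times\iota_s).
\end{equation}
This is the transfer of \cite[Section 5]{bundle}. Indeed, the two middle
groups are the reduced homology groups of $S^sB^+$ and $\Th(\nu_\xi)$. The
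collapse $S^sB^+\to\Th(\nu_\xi)$ is the identity near $X$ and maps no other
point into $X$, so it induces $e^\sharp$. (In \cite{bundle} the Euclidean
factor is written on the left. Changing sides multiplies the transfer of the
fundamental class and the orientation of $X$ by the same sign.)

%=================================================================
\section{Local Fundamental Classes of Witt Spaces}
\label{sec.witt}

A \emph{Witt space} is an oriented PL pseudomanifold in which every link $L$
of even dimension $2l$ satisfies $IH^{\bar m}_l(L;\rat)=0$. This condition
does not depend on the stratification, and it is preserved by products; see
\cite{siegel}, \cite[Chapter 9]{friedman}. Unless we say otherwise, Witt
spaces have no boundary, but they may be noncompact. Witt bordism is a
homology theory $\Omega^{\Witt}_*$ \cite{siegel}.

\begin{lemma}\label{lem.witt}
Let $\alpha$ be a bundle over a polyhedron $Y$. Then $Y$ is a Witt space if
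and only if $E\alpha$ is one.
\end{lemma}
\begin{proof}
Apart from orientations the question is local, so consider $Y\times\real^m$.
A pseudomanifold is a pure-dimensional polyhedron with exactly two sheets
along each simplex of codimension one, and $Y$ has this property precisely
when $Y\times\real^m$ does. A stratification of $Y$ and its product with
$\real^m$ have the same links. Finally, as $\alpha$ is oriented,
orientations of $Y$ correspond to orientations of $E\alpha$.
\end{proof}

We isolate the two properties of the $\syml$-homology fundamental class that
will be used.

\begin{defn}
A \emph{Witt orientation} of $(h,\phi)$ is a natural transformation of
homology theories $\tau:\Omega^{\Witt}_*\to h_*$ with the following
properties, where $[W]=\tau[\id_W]\in h_{\dim W}(W)$ for a closed Witt space
$W$.
\begin{enumerate}
\item[(O1)] On bordism classes of oriented PL manifolds, $\tau$ is the
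 Pontrjagin-Thom isomorphism followed by $\phi_*$.
\item[(O2)] $[W\times W']=[W]\times[W']$ for closed Witt spaces $W,W'$.
\end{enumerate}
\end{defn}

\begin{example}\label{ex.l}
The construction of Banagl, Laures and McClure \cite{blm} provides ring
morphisms
\[ \MSPL\longrightarrow\MWITT\longrightarrow\syml(\rat), \]
where $\MWITT$ represents Witt bordism and the first arrow regards a
manifold as a Witt space. Their composition $\phi$ is Ranicki's orientation
with rational coefficients, and it is the morphism used in \cite{bundle} to
define $\xi^!$ on $\syml(\rat)$-homology. The second arrow induces a
transformation $\tau$, and $[W]_\mbl$ is by definition $\tau[\id_W]$.
Property (O1) holds by the definition of $\phi$, and (O2) is
\cite[Theorem 13.1]{blm}. (That paper is written for IP-spaces over $\intg$.
As in \cite{gysin} and \cite{bundle}, we use its version for Witt spaces
over $\rat$, which is the one that defines $[W]_\mbl$.)
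\end{example}

Fix a Witt orientation. Let $Y$ be an $n$-dimensional Witt space and
$K\subset Y$ a compact subpolyhedron. A regular neighborhood $N$ of $K$ has
bicollared frontier $\partial N$ \cite[Theorem 5.3]{cohen}. By Lemma
\ref{lem.witt}, $\partial N$ is a Witt space, so $N$ is a compact Witt space
with boundary. Define
\[ [Y\at K]=\tau\big[(N,\partial N)\hookrightarrow(Y,Y-K)\big]
   \in h_n(Y\at K). \]
Any compact polyhedral neighborhood of $K$ with bicollared frontier gives
the same class. For any two of them contain a third in their interiors, and
if $N'$ lies in the interior of $N$, then $N\times[0,1]$ is a bordism in
$(Y,Y-K)$ from $N\times 0$ to $N'\times 1$. For closed $Y$ we have
$[Y\at Y]=[Y]$.

\begin{lemma}\label{lem.local}
The local fundamental classes have the following properties.
\begin{enumerate}
\item[(F1)] If $j:Y'\to Y$ is an orientation preserving open PL embedding of
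 Witt spaces with $j(K')\subset K$, then $j^\sharp[Y\at K]=[Y'\at K']$.
\item[(F2)] $[Y\times Y'\at K\times K']=[Y\at K]\times[Y'\at K']$.
\item[(F3)] $[\real^q\at D]=\iota_q$. If $\gamma$ is a bundle over an
 oriented PL manifold $M$ and $E\gamma$ is, as an oriented manifold, an open
 subset of $\real^q$, then $\Phi_\gamma[E\gamma\at K]=[M\at K]$ for every
 compact subpolyhedron $K\subset M$.
\end{enumerate}
\end{lemma}
\begin{proof}
(F1) A regular neighborhood of $K$ can also be used to compute
$[Y\at jK']$, and so can the image under $j$ of a regular neighborhood of
$K'$.

(F2) The doubles $W,W'$ of regular neighborhoods of $K,K'$ are closed Witt
spaces that agree with $Y,Y'$ near $K,K'$. Restrict the identity (O2) to
$K\times K'$ and apply (F1).

(F3) This spells out (O1). Let $N\subset M$ be a regular neighborhood of $K$
and let $m$ be the rank of $\gamma$. Then $\gamma|_N$ is a normal bundle for
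$N\subset\real^q$, and the Pontrjagin-Thom construction
(\cite{williamson}, \cite[Chapter 12]{switzer}) assigns to the bordism class
of $\id_{(N,\partial N)}$ the map
\[ S^q\longrightarrow\Th(\gamma|_N)/\Th(\gamma|_{\partial N})
   \longrightarrow(N/\partial N)\wedge\MSPL_m. \]
The first arrow is the collapse. The second has the bundle projection and
the Thom class as its components. After applying $\phi$ and passing to
$(M,M-K)$, this says that $[M\at K]$ is the image under $\Phi_\gamma$ of the
restriction of $\iota_q$ to $(E\gamma\at K)$. The case $M=\real^q$, $m=0$
gives $[\real^q\at D]=\iota_q$. By (F1), the restriction of $\iota_q$ is
therefore $[E\gamma\at K]$.
\end{proof}

\begin{example}
For the trivial block bundle with total space $B\times F$, take
$\nu_\xi=B\times\nu_F$, where $\nu_F$ is a normal bundle of $F\subset\real^s$.
Then (T2), (F1) and (F3) give $\xi^!(a)=a\times[F]$. So in this case the
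formula $\xi^![B]=[B\times F]$ is an instance of (O2).
\end{example}

%=================================================================
\section{Reduction to a Euclidean Base}
\label{sec.shear}

\begin{prop}\label{prop.thom}
For every bundle $\alpha$ over a closed Witt space $X$,
\[ \Phi_\alpha[E\alpha\at X]=[X]. \]
\end{prop}
\begin{proof}
Embed $X$ as a subpolyhedron of $\real^k$ with $k$ even. Let $U$ be the
interior of a regular neighborhood of $X$, let $r:U\to X$ be a PL
retraction, and put $\beta=r^*\alpha$.

We first treat $\beta$. Pulling back an inverse of $\alpha$, which exists by
(B3), we obtain a bundle $\gamma$ over $U$ and an oriented isomorphism
$\beta\oplus\gamma\cong\epsilon^l$. The bundle $\pi^*\gamma$ over the
manifold $E\beta$ then has total space $U\times\real^l$, an open subset of
$\real^{k+l}$. By (F3), (F2) and (T3),
\begin{equation}\label{equ.euclid}
 \Phi_\beta[E\beta\at X]
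 =\Phi_\beta\Phi_{\pi^*\gamma}[U\times\real^l\at X\times 0]
 =\Phi_{\epsilon^l}([U\at X]\times\iota_l)
 =[U\at X].
\end{equation}

Next, choose an open cube $C\subset\real^k$ about the origin so small that
$X+\overline{C}\subset U$, and define
\[ j:C\times X\longrightarrow X\times U,\qquad j(v,x)=(x,x+v). \]
The same linear formula defines a PL homeomorphism
$\real^k\times X\to X\times\real^k$, which preserves orientations because
$k$ is even. Hence $j$ is an orientation preserving open PL embedding, and
$j(0\times X)\subset X\times X$. The bundle $j^*(X\times\beta)$ is the
pullback of $\alpha$ under $(v,x)\mapsto r(x+v)$. On $\overline{C}\times X$,
this map is homotopic to the projection $(v,x)\mapsto x$ by way of
$r(x+tv)$, $0\leq t\leq 1$. By (B2), $j^*(X\times\beta)\cong C\times\alpha$.
In other words, $j$ is covered by an oriented bundle map
\[ J:C\times E\alpha\longrightarrow X\times E\beta, \]
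and $J$ is again an orientation preserving open PL embedding.

All of these spaces are Witt spaces, by Lemma \ref{lem.witt}. Write
$\iota=[C\at 0]$; under excision this is $\iota_k$, by (F1) and (F3). With
$j^\sharp$ and $J^\sharp$ restricting from the support $X\times X$ to the
support $0\times X$, properties (F1) and (F2) give
\begin{equation}\label{equ.restr}
 j^\sharp([X]\times[U\at X])=\iota\times[X],\qquad
 J^\sharp([X]\times[E\beta\at X])=\iota\times[E\alpha\at X].
\end{equation}
Consequently,
\begin{align*}
\iota\times\Phi_\alpha[E\alpha\at X]
 &=\Phi_{C\times\alpha}(\iota\times[E\alpha\at X])
   &&\text{by (T2)}\\
 &=\Phi_{C\times\alpha}J^\sharp([X]\times[E\beta\at X])
   &&\text{by (\ref{equ.restr})}\\
 &=j^\sharp([X]\times\Phi_\beta[E\beta\at X])
   &&\text{by (T1) and (T2)}\\
 &=j^\sharp([X]\times[U\at X])
   &&\text{by (\ref{equ.euclid})}\\
 &=\iota\times[X]
   &&\text{by (\ref{equ.restr}).}
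\end{align*}
The cross product with $\iota$ is a suspension isomorphism, so it can be
cancelled.
\end{proof}

%=================================================================
\section{Transfer of the Fundamental Class}

\begin{thm}\label{thm.main}
Let $\xi$ be an oriented PL block bundle over a closed $n$-dimensional Witt
space $B$, with closed oriented $d$-dimensional PL manifold fiber. Then its
total space $X$ is a closed Witt space, and $\xi^![B]=[X]$ for every Witt
orientation. In particular,
\[ \xi^![B]_\mbl=[X]_\mbl\in\syml(\rat)_{n+d}(X). \]
\end{thm}
\begin{proof}
By (\ref{equ.tube}), $E\nu_\xi$ is an open subset of the Witt space
$B\times\real^s$. Lemma \ref{lem.witt} shows that the compact polyhedron $X$
is a Witt space. The orientation it receives is the one given by its blocks,
by the definition of the orientation of $\nu_\xi$. Now (\ref{equ.transfer}),
Lemma \ref{lem.local} and Proposition \ref{prop.thom} yield
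\[ \xi^![B]=\Phi_{\nu_\xi}e^\sharp[B\times\real^s\at B\times D]
   =\Phi_{\nu_\xi}[E\nu_\xi\at X]=[X]. \]
The last assertion is the case of Example \ref{ex.l}.
\end{proof}

\begin{remark}
The IP-condition of \cite{blm} is also a condition on links that is
independent of the stratification and preserved by products. The proof thus
applies without change to a closed oriented IP-space $B$, and gives
$\xi^![B]_\mbl=[X]_\mbl$ in $\syml(\intg)_{n+d}(X)$. This includes the
formula of L\"uck and Ranicki for a PL manifold base.
\end{remark}

%=================================================================
\section{Transfer of the Cheeger-Goresky-MacPherson L-Class}

Rationalization is a ring morphism
$\syml(\rat)\to\bigvee_i S^{4i}H\rat$. Two facts about it are needed. It
takes $[W]_\mbl$ to $L_*(W)$ for every closed Witt space $W$
\cite[Lemma 11.1]{blm}. It takes the $\syml$-theoretic Thom class of a
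bundle $\alpha$ to $\pi^*L^*(\alpha)^{-1}\cup u_\rat(\alpha)$, where
$u_\rat(\alpha)$ is the Thom class in ordinary rational cohomology
\cite[Remark 16.2]{ranicki}. The deduction that follows is the same as in
\cite{bundle}.

\begin{thm}\label{thm.lclass}
Under the hypotheses of Theorem \ref{thm.main}, the transfer on ordinary
rational homology satisfies
\[ \xi^!L_*(B)=L^*(\nu_\xi)\cap L_*(X). \]
\end{thm}
\begin{proof}
Rationalize the identity
$[X]_\mbl=\Phi_{\nu_\xi}e^\sharp([B]_\mbl\times\iota_s)$. Suspension and
restriction commute with every map of spectra. With
$z=e^\sharp(L_*(B)\times\iota_s)$, we therefore obtain
\begin{align*}
L_*(X)&=\pi_*\big(z\cap(\pi^*L^*(\nu_\xi)^{-1}\cup u_\rat(\nu_\xi))\big)\\
 &=L^*(\nu_\xi)^{-1}\cap\pi_*\big(z\cap u_\rat(\nu_\xi)\big)
  =L^*(\nu_\xi)^{-1}\cap\xi^!L_*(B).
\end{align*}
No signs occur, since $L^*$ is concentrated in degrees divisible by four.
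Capping with $L^*(\nu_\xi)$ completes the proof.
\end{proof}

%=================================================================
\section{Normally Nonsingular Maps}

The blocks of $\xi$ served only to produce (\ref{equ.tube}). Suppose more
generally that $B$ is a closed Witt space, that $\nu$ is a bundle over a
compact polyhedron $X$, and that $e:E\nu\hookrightarrow B\times\real^s$ is
an open PL embedding. Then $e$ exhibits the induced map $f:X\to B$ as a PL
version of a normally nonsingular map in the sense of Fulton and MacPherson
\cite{fm}, and (\ref{equ.transfer}) defines a transfer $f^!$. The proofs of
Theorems \ref{thm.main} and \ref{thm.lclass} show that $X$ is a Witt space,
oriented by $e$ and $\nu$, and that
\[ f^![B]_\mbl=[X]_\mbl,\qquad f^!L_*(B)=L^*(\nu)\cap L_*(X). \]
For $s=0$, these are the Gysin formulae of \cite{gysin} for an inclusion
with an oriented PL normal bundle. Gysin restriction and bundle transfer are
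thus both covered by Proposition \ref{prop.thom}.

%=================================================================
\end{document}
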